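\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\mom}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rej}{Rej}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cost}{cost}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{roadmap}{Roadmap}

\title{Low-degree testing on the symmetric group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that functions of degree at most $d$ on the symmetric group $S_n$, with values in any abelian group, are locally testable with $(d+2)!$ queries, and with $2^{d+1}$ queries if the group is torsion-free. The rejection probability is comparable to the distance from degree $d$, with constants that depend only on $d$. The main step bounds this distance by its average over cosets of Young subgroups with orbits of bounded size.
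\end{abstract}

\maketitle

\section{Introduction}

In \cite{BLR}, Blum, Luby and Rubinfeld discovered that three values of a function, read at suitably correlated random points, are enough to test whether it is close to linear. Alon, Kaufman, Krivelevich, Litsyn and Ron \cite{AKKLR} extended this to polynomials over $\F_2$, and the optimal constant was later determined, up to a bounded factor, in \cite{BKSSZ}.

\begin{thm}\label{thm:RM}
Every $f\colon\F_2^n\to\F_2$ agrees with a polynomial of degree at most $d$ outside a set of density at most
\[
C_d\Pr_{x,y_1,\dots,y_{d+1}}\Big[\sum_{I\subset[d+1]}f\Big(x+\sum_{i\in I}y_i\Big)\ne0\Big].
\]
\end{thm}

Since $C_d$ does not depend on $n$, a bounded number of queries detects any function that is far from having degree $d$. In the language of coding theory, Reed--Muller codes are locally testable.

The proof of Theorem~\ref{thm:RM} relies on the affine symmetries of $\F_2^n$, and much work has gone into domains that lack them. Low-degree tests on grids were found in \cite{BSS,ASS}, and tests for sums of one-variable functions on arbitrary product spaces in \cite{DG,BP}. Beyond product spaces, the basic example is the set of Boolean vectors of a given weight. For $\F_2$-valued functions it was treated by David, Dinur, Goldenberg, Kindler and Shinkar \cite{DDGKS} in degree one and by Kalai, Lifshitz, Minzer and Ziegler \cite{KLMZ} in higher degree. Recently, Amireddy, Behera, Srinivasan, Sudan and Willumsgaard \cite{ABSSW} settled this case for all degrees and all abelian groups of values. With a view to low-degree tests on further domains, they ask when polynomials on subdomains can be glued together \cite[Question~1]{ABSSW}.

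The other standard non-product domain in the analysis of Boolean functions is the symmetric group. Let $G$ be an abelian group, and let $x_{iv}(\pi)$ be $1$ if $\pi(i)=v$ and $0$ otherwise. For $X\subset S_n$, let $P_d(X)$ be the group of functions $X\to G$ given by polynomials of degree at most $d$ in the $x_{iv}$ with coefficients in $G$. Set
\[
\delta_d(f,X)=\min_{h\in P_d(X)}\Pr_{\pi\in X}[f(\pi)\neq h(\pi)],\qquad \delta_d(f)=\delta_d(f,S_n).
\]
When $G=\R$, the functions of degree one and two are the cost functions of linear and quadratic assignment problems. In general $P_d(S_n)$ then consists of the functions whose Fourier transform is supported on partitions with first part at least $n-d$ \cite{EFP}.

There are structure theorems for Boolean functions that are close to $P_1(S_n)$, see \cite{Fil}, but as far as we know the testability of $P_d(S_n)$ has been open even for $d=1$. One difficulty is that this code has relative distance $O(n^{-d})$, so a function close to a polynomial is close to many. Another is that polynomial representations are far from unique, because of the relations $\sum_v x_{iv}=\sum_i x_{iv}=1$.

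We show that $P_d(S_n)$ is locally testable for all $d$ and $G$. The test is as follows. Fix $\lfloor n/(d+2)\rfloor$ disjoint ordered subsets of $[n]$ of size $d+2$, called \emph{cells}. A \emph{shape} is a sequence $r=(r_1,\dots,r_{d+1})$ of nonnegative integers with sum $d+1$. The group $H_r=\prod_c S_{r_c+1}$ has order at most $(d+2)!$. Give each cell an independent uniform label in $\{1,\dots,2d+2\}$. For $g\in H_r$, let $\iota(g)\in S_n$ apply $g_c$ to the first $r_c+1$ points of every cell with label $c\le d+1$, and fix all other points. With $\pi,\tau\in S_n$ independent and uniform, define
\begin{equation}\label{eq:test}
\Rej_r(f)=\Pr\Big[\sum_{g\in H_r}\sgn(g)\,f\big(\pi\,\iota(g)\,\tau\big)\neq0\Big],
\end{equation}
and let $\Rej(f)$ be the average of $\Rej_r(f)$ over all shapes.

\begin{thm}\label{thm:main}
For every $d\ge0$ there are $C_d$ and $n_d$ such that for all $n\ge n_d$, all abelian groups $G$ and all $f\colon S_n\to G$,
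\[
\frac{\Rej(f)}{(d+2)!}\le\delta_d(f)\le C_d\Rej(f).
\]
If $G$ is torsion-free, then also $\delta_d(f)\le C_d\Rej_{\one}(f)$, where $\one=(1,\dots,1)$.
\end{thm}

Thus $O_d(1/\eps)$ nonadaptive queries distinguish functions of degree at most $d$ from those with $\delta_d(f)\geq\eps$, with one-sided error. The shape $\one$ uses $2^{d+1}$ queries. For $G=\R$, a one-sided test with fewer queries can never reject, since any values at fewer than $2^{d+1}$ points are interpolated in degree $d$ \cite{FP}. With torsion, the shape $\one$ does not suffice. For $d=1$ and $G=\F_2$, the parity of a permutation always passes it, yet fails the shape $(2,0)$ with probability about $1/2$.

Theorem~\ref{thm:main} comes from restricting $f$ to translates of the subgroup $(S_k)^m\subset S_n$, where $k$ is bounded and $m$ is proportional to $n$. We call these translates \emph{slices}. A slice is a product space over a bounded alphabet, and there the test can be analyzed directly. Let
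\[
\beta_d(f;k,m)=\E_{\pi,\tau}\,\delta_d\big(f,\pi(S_k)^m\tau\big).
\]
Clearly $\beta_d(f;k,m)\le\delta_d(f)$. Most of our work goes into the converse.

\begin{thm}\label{thm:slicing}
For every $d\ge0$ there is a $k_d$ with the following property. If $k\ge k_d$, $\alpha>0$, $\alpha n\le m\le n/k$, and $n$ is large in terms of $d$ and $\alpha$, then every $f\colon S_n\to G$ satisfies
\[
\delta_d(f)\le C_{d,\alpha}\,\beta_d(f;k,m).
\]
\end{thm}

Passing to a random product subset, and gluing by an agreement theorem, are ideas that appear in \cite{DDGKS,ABSSW}. The gluing in \cite{ABSSW} compares coefficients in a monomial basis that behaves well under restriction. We glue only the top-degree parts, viewed as functionals on a lattice of null designs, and then induct on the degree. This requires an agreement theorem for families of disjoint blocks, analogous to those of \cite{DS,DFH}, and a way to recover coefficients from such functionals without spreading the errors.

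All constants are effective, but we have not tried to optimize them. We do not know whether $(d+2)!$ can be replaced by $2^{O(d)}$ for groups with torsion.

\begin{roadmap}
Section~\ref{sec:prelim} sets up slices and defines the top-degree part, or symbol, of a polynomial. In Section~\ref{sec:random} we show that the best approximations to $f$ on different slices have consistent symbols. Section~\ref{sec:gluing} contains the algebra needed to assemble them into one polynomial. In Section~\ref{sec:proof} we prove Theorem~\ref{thm:slicing} and reduce Theorem~\ref{thm:main} to an estimate on a single slice, which is established in Section~\ref{sec:product}.
\end{roadmap}

\section{Preliminaries}\label{sec:prelim}

The constants in $\lesssim$, $\approx$ and $O(\cdot)$, and the meaning of ``$n$ is large'', may depend on $d$, $k$ and $\alpha$, but never on $m$, $n$, $G$ or $f$. We set $P_{-1}(X)=\{0\}$.

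We regard a permutation as a perfect matching between $n$ \emph{rows} (its domain) and $n$ \emph{columns} (its range). Rows and columns are the two \emph{sides} of the set of \emph{vertices}, and an edge is a set consisting of a row and a column. For a matching $A$ let $x_A=\prod_{e\in A}x_e$. Every element of $P_d(X)$ has the form $\sum_{|A|\le d}c_Ax_A$.

A \emph{block} of \emph{size} $s\ge1$ is a set of $s$ rows and $s$ columns, and a \emph{frame} is a set of disjoint blocks. We write $V(T)$ for the set of vertices of a frame or matching $T$. We write $T'\prec T$ if every block of $T'$ lies in a block of $T$. Given a frame $Z$ and a perfect matching $\rho$ of the vertices outside $V(Z)$, the \emph{slice} $X(Z,\rho)$ consists of all unions of $\rho$ with one perfect matching of each block of $Z$. We consider the frame to be part of the data of a slice.

A slice is a product space with one coordinate for each block. The following standard fact shows that polynomials on a slice with bounded blocks are well separated.

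\begin{lemma}\label{lem:distance}
Consider a product of finite probability spaces in which every point has mass at least $p$. If $h\not\equiv0$ is a sum of $G$-valued functions that each depend on at most $d$ coordinates, then $\Pr[h\ne0]\ge p^d$.
\end{lemma}

\begin{proof}
This is clear if $h$ is constant. Otherwise some coordinate has two values $a,a'$ with $h(\cdot,a)-h(\cdot,a')\not\equiv0$. This difference satisfies the hypothesis with $d-1$, and wherever it is nonzero, so is one of its two terms. Now induct on $d$.
\end{proof}

Let $L_d$ be the free abelian group on the formal monomials $x_A$ with $A$ a matching of size $d$. An element $\phi=\sum_A\phi(A)x_A$ \emph{uses} the edges and vertices of the matchings $A$ with $\phi(A)\neq0$. Its \emph{link} $\phi_{uv}\in L_{d-1}$ is its derivative with respect to $x_{uv}=x_{\{u,v\}}$, taken to be $0$ if $u$ and $v$ are on the same side. Put $\partial_u\phi=\sum_v\phi_{uv}$, and define
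\[
M_d=\{\phi\in L_d:\partial_u\phi=0\text{ for every vertex }u\},\qquad M_0=\Z .
\]
These are the analogues for matchings of the null designs of Graver and Jurkat \cite{GJ}, and we call them \emph{designs}. A link of a design is a design, and so is a product of designs that use disjoint sets of vertices.

For a set of vertices $W$, let $M_d(W)$ consist of the designs in $M_d$ that use only vertices of $W$. For a frame $T$, let $M_d(T)$ consist of those that use only edges lying inside blocks of $T$. The kernel of a homomorphism between free abelian groups of finite rank is a direct summand, and $\partial_u$ acts only on the block containing $u$. Therefore
\begin{equation}\label{eq:tensor}
M_d(T)=\bigoplus_{\sum r_B=d}\ \bigotimes_{B\in T}M_{r_B}(B).
\end{equation}

If $\mu$ is an integer combination of points, write $\langle h,\mu\rangle=\sum_\pi\mu(\pi)h(\pi)$. For an integer combination $\mu$ of perfect matchings of a block $B$, define the moments $\mom_j\mu=\sum_{|A|=j}\langle x_A,\mu\rangle x_A\in L_j$. Let $I_j(B)$ be the group of those $\mu$ with $\mom_i\mu=0$ for all $i<j$. The relations $\sum_vx_{uv}=1$ give $\mom_jI_j(B)\subset M_j(B)$. The \emph{rank} of a Young subgroup $\prod_iS_{\lambda_i}$ is $\sum_i(\lambda_i-1)$. We need two theorems of Bowman, Doty and Martin.

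\begin{thm}[\cite{BDM1,BDM2}]\label{thm:BDM}
Let $B$ be a block and $j\ge0$.
\begin{enumerate}
\item The map $\mom_j\colon I_j(B)\to M_j(B)$ is onto.
\item $I_j(B)$ is spanned by the sums $\sum_{g\in H}\sgn(g)\,\pi g$, where $\pi$ is a perfect matching of $B$ and $H$ is a Young subgroup of rank $j$ acting on the rows of $B$.
\end{enumerate}
\end{thm}

Here is the translation from the original statements, with $s$ the size of $B$ and $j\geq1$. By the main theorem and Proposition~3.2 of \cite{BDM1}, the image of $\Z S_s$ in $\operatorname{End}((\Z^s)^{\otimes j})$ consists of the integer matrices that are invariant under permuting the tensor factors, preserve the pattern of equalities in a multi-index, and have equal row and column sums in each factor. A design $\phi$ defines such a matrix, with entry $\phi(\{i_1v_1,\dots,i_jv_j\})$ at a pair of multi-indices without repetitions and $0$ elsewhere. Any preimage $\mu$ lies in $I_j(B)$ and has $\mom_j\mu=\phi$. Next, $I_j(B)$ is the annihilator of $(\Z^s)^{\otimes(j-1)}$. By the main theorem of \cite{BDM2}, this is the two-sided ideal generated by the signed sums over Young subgroups of rank at least $j$. Each of these subgroups contains one of rank exactly $j$.

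\begin{lemma}\label{lem:symbol}
Let $X$ be a slice with frame $Z$.
\begin{enumerate}
\item For $d\geq-1$, a function $h\colon X\to G$ lies in $P_d(X)$ if and only if $\langle h,\mu\rangle=0$ whenever $\mu\in\bigotimes_{B\in Z}I_{r_B}(B)$ and $\sum r_B=d+1$.
\item For $d\geq 0$ and $h=\sum_{|A|\le d}c_Ax_A\in P_d(X)$, the homomorphism
\[
\sigma(h)\colon M_d(Z)\to G,\qquad\phi\mapsto\sum_{|A|=d}\phi(A)c_A,
\]
depends only on the function $h$. It vanishes if and only if $h\in P_{d-1}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu=\bigotimes\mu_B$ with $\mu_B\in I_{r_B}(B)$ and $\sum r_B=j$. Then $\langle x_A,\mu\rangle=0$ unless $A$ has at least $r_B$ edges in each block $B$. So it vanishes when $|A|<j$, and when $|A|=j$ it is the coefficient of $x_A$ in $\prod_B\mom_{r_B}\mu_B$. This proves necessity in (1). For $j=d$ it also gives
\begin{equation}\label{eq:symbol}
\sigma(h)\Big(\prod_B\mom_{r_B}\mu_B\Big)=\langle h,\mu\rangle .
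\end{equation}

For sufficiency, fix $B$. For each $j$, choose a basis $(\phi_a)$ of $M_j(B)$, lift it to elements $\mu_a\in I_j(B)$, and write $|a|=j$. As $j$ varies, the $\mu_a$ form a basis of $I_0(B)$. Since $M_j(B)$ is a direct summand of the span of the monomials of degree $j$ in $B$, there are homogeneous integer polynomials $p_a$ of degree $j$ whose coefficient vectors are dual to the $\phi_a$. Then $\langle p_a,\mu_{a'}\rangle=\delta_{aa'}$ whenever $|a|\le|a'|$. After subtracting from each $p_a$ a combination of those of lower degree, this holds for all $a,a'$. Taking tensor products over the blocks, we obtain
\[
h=\sum_{(a_B)}\Big\langle h,\bigotimes_B\mu_{a_B}\Big\rangle\prod_Bp_{a_B}.
\]
Under the condition in (1), only terms with $\sum|a_B|\le d$ survive. This proves (1). Part (2) follows from \eqref{eq:tensor}, \eqref{eq:symbol}, Theorem~\ref{thm:BDM}(1), and part (1) for $d-1$.
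\end{proof}

We call $\sigma(h)$ the \emph{symbol} of $h$. Restricting $h$ to a smaller slice with frame $Z'\prec Z$ restricts its symbol to $M_d(Z')$.

\section{Random slices and their symbols}\label{sec:random}

Fix $d$ and $f\colon S_n\to G$. For every slice $X$, choose a polynomial $h_X\in P_d(X)$ closest to $f|_X$, and let $\sigma_X=\sigma(h_X)$. In this section we show that, for most $X$, the symbol $\sigma_X$ can be read off from a table that does not depend on $X$.

Let $X$ have frame $Z$ and let $Z'\prec Z$. The slices with frame $Z'$ that lie in $X$ partition it into parts of equal size. We call a uniformly chosen part a \emph{random subslice}.

\begin{lemma}\label{lem:nest}
If $X'$ is a random subslice of $X$ with blocks of size at most $k$, then
\[
\E\,\delta_d(f,X')\le\delta_d(f,X),\qquad\Pr\big[h_{X'}\neq h_X|_{X'}\big]\le2(k!)^d\,\delta_d(f,X).
\]
\end{lemma}

\begin{proof}
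Let $\theta$ be the fraction of $X'$ on which $f\ne h_X$. Then $\E\theta=\delta_d(f,X)$ and $\delta_d(f,X')\le\theta$. If $h_{X'}\ne h_X|_{X'}$, then $2\theta\ge(k!)^{-d}$ by Lemma~\ref{lem:distance}. Apply Markov's inequality.
\end{proof}

A random object is \emph{invariant} if its law is preserved by all permutations of the rows and of the columns. For an invariant slice $X(Z,\rho)$, the matching $\rho$ is uniform given $Z$. A \emph{$(k,m)$-slice} is an invariant slice with $m$ blocks of size $k$. It has the law of $\pi(S_k)^m\tau$. Any invariant slice $X$ with at most $m$ blocks, each of size at most $k$, can be realized as a random subslice of a $(k,m)$-slice. Hence
\begin{equation}\label{eq:monotone}
\E\,\delta_d(f,X)\le\beta_d(f;k,m).
\end{equation}
In particular, $\beta_d(f;k,m)$ is nondecreasing in $k$ and $m$.

The next lemma is a spectral gap estimate for slices.

\begin{lemma}\label{lem:gap}
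Let $1\le m\le n/2$. Let $\pi,\pi'$ be independent uniform points of a $(2,m)$-slice, and let $\pi''$ be an independent uniform point of $S_n$. For any map $F$ from $S_n$ to a set,
\[
\Pr[F(\pi)\ne F(\pi'')]\le\frac{2n}m\Pr[F(\pi)\neq F(\pi')].
\]
\end{lemma}

\begin{proof}
We have $\pi'=\pi g$, where $g$ is uniform in a random conjugate of $H=(S_2)^m$. The law of $g$ is a class function. Taking traces, we see that it acts on an irreducible representation $U$ as the scalar $\dim U^H/\dim U$. The adjacent transpositions can be covered by $q\le2n/m$ conjugates of $H$. If $U$ is nontrivial, the fixed spaces of these conjugates intersect in $0$, so $\dim U^H\le(1-1/q)\dim U$. The walk therefore has spectral gap at least $1/q$. Apply the Poincar\'e inequality to the indicator of each level set of $F$, and sum.
\end{proof}

Now fix $k\ge2$. A frame is \emph{small} if it has at most $k$ blocks, each of size at most $k$. For $km\le n$, a \emph{mixed $m$-frame} is obtained by choosing $m$ independent uniform sizes in $[k]$, and then disjoint blocks of these sizes uniformly at random. Let $Z$ be a mixed $m$-frame. A uniform $a$-element subset of $Z$ is a mixed $a$-frame. Given that $Y\subset Z$, the frame $Z\setminus Y$ is a mixed frame on the vertices outside $V(Y)$. If $m\ge\alpha n$ and $n$ is large, a direct count gives
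\begin{equation}\label{eq:weight}
\Pr[T\subset Z]\approx\wt(T):=n^{|T|-|V(T)|}
\end{equation}
for every frame $T$ with at most $2k$ blocks of size at most $k$.

Errors will be measured as follows. A \emph{cover} of a family $\cB$ of small frames is a family $\cC$ of small frames such that every member of $\cB$ has a subset in $\cC$. Let $\cost(\cB)$ be the minimum of $\sum_{R\in\cC}\wt(R)$ over all covers. The next lemma uses the second moment method for fractional covers; compare \cite{Tal}.

\begin{lemma}\label{lem:cost}
Let $Z$ be a random frame with $\Pr[T\subset Z]\le K\wt(T)$ for all frames $T$ with at most $2k$ blocks of size at most $k$. Let $\cB$ be a family of small frames. Then $Z$ contains a member of $\cB$ with probability at most $K\cost(\cB)$. If an event $\cE$ satisfies $\Pr[\cE\text{ and }T\subset Z]\ge\wt(T)/K$ for all $T\in\cB$, then
\[
\cost(\cB)\le4^kK^3\Pr[\cE].
\]
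\end{lemma}

\begin{proof}
The first claim is a union bound. For the second, let $\gamma$ be the minimum of $\sum_Ry_R\wt(R)$ over all $y\ge0$ with $\sum_{R\subset T}y_R\ge1$ for every $T\in\cB$. The frames with $y_R\ge2^{-k}$ form a cover, so $\cost(\cB)\le2^k\gamma$. By linear programming duality, there are weights $\nu_T\ge0$ on $\cB$ with total mass $\gamma$ and with $\sum_{T\supset R}\nu_T\le\wt(R)$ for all $R$. Let $N$ be the sum of $\nu_T/\wt(T)$ over the $T\in\cB$ contained in $Z$. Then $\E[N1_{\cE}]\ge\gamma/K$, while
\[
\E N^2\le K\sum_{T,T'}\frac{\nu_T\nu_{T'}}{\wt(T\cap T')}\le K\sum_T\nu_T\sum_{R\subset T}\frac1{\wt(R)}\sum_{T'\supset R}\nu_{T'}\le2^kK\gamma .
\]
The Cauchy--Schwarz inequality gives $\gamma\le2^kK^3\Pr[\cE]$.
\end{proof}

We can now prove the agreement theorem. Dinur, Filmus and Harsha \cite{DFH} proved the corresponding result for uniformly random subsets of a set. Our blocks must be disjoint, so we give a full proof. The count of critical sets in Step~1 adapts a symmetry argument from \cite{DS,DD}.

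\begin{prop}\label{prop:agree}
Let $\alpha n\le m\le n/k^3$ with $n$ large. On a finite probability space, let $Z$ be a mixed $m$-frame and let $F$ be a random function on the small subsets of $Z$. For $Y\subset Z$, write $F|_Y$ for its restriction to the small subsets of $Y$.

Assume the following for every $a\le m/2$: if $Y$ is a mixed $a$-frame and $F,F'$ are sampled independently conditioned on $Y\subset Z$, then $\Pr[F|_Y\ne F'|_Y]\le\eps$.

Then there is a nonrandom function $b$ on small frames such that, with probability $1-O(\eps)$, we have $F(T)=b(T)$ for all small $T\subset Z$ simultaneously.
\end{prop}

\begin{proof}
For a frame $Y$ and a small $R\subset Y$, let $\Phi_Y(R)$ be a most likely value of $F(R)$ given $Y\subset Z$. If some value of $F|_Y$ has conditional probability greater than $1/2$, that value is $\Phi_Y$. If none does, two independent samples differ with probability at least $1/2$. So, for a uniform subset $U\subset Z$ of any fixed cardinality at most $m/2$,
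\begin{equation}\label{eq:plurality}
\Pr[F|_U\ne\Phi_U]\le2\eps .
\end{equation}
Let $a=\lfloor m/4\rfloor$, and call a mixed $a$-frame an \emph{anchor}. An anchor has at most $n/(4k^2)$ rows. Say that a frame $T$ \emph{avoids} $Y$ if $V(T)\cap V(Y)=\emptyset$. For small $T$ avoiding $Y$, put $b_Y(T)=\Phi_{Y\cup T}(T)$.

\emph{Step 1: an anchor inside $Z$.} Let $Y$ be a uniform $a$-subset of $Z$. Let $\cE_j$ be the event that $F|_{Y\cup T}\ne\Phi_{Y\cup T}$ for some $T\subset Z\setminus Y$ with $|T|\le j$. We show by induction that $\Pr[\cE_j]\lesssim\eps$ for $0\le j\le k$. The case $j=0$ is \eqref{eq:plurality}.

Let $j\ge1$. Let $\cB_Y$ consist of the small frames $T$ with $j$ blocks that avoid $Y$ and satisfy $\Pr[\cE_{j-1}\mid Y,\ T\subset Z]\ge1/2$. Apply both parts of Lemma~\ref{lem:cost} to $Z\setminus Y$, conditionally on $Y$. It follows that $Z\setminus Y$ contains a member of $\cB_Y$ with probability $O(\Pr[\cE_{j-1}])$.

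Suppose that $T$ is a small frame with $j$ blocks that avoids $Y$ and is not in $\cB_Y$. Given $Y\cup T\subset Z$, with probability greater than $1/2$ we have $F|_{Y\cup T'}=\Phi_{Y\cup T'}$ for all $T'\subsetneq T$. Hence $\Phi_{Y\cup T}$ extends $\Phi_{Y\cup T'}$ for all such $T'$.

Consequently, if $\cE_j$ occurs, $\cE_{j-1}$ does not, and $Z\setminus Y$ contains no member of $\cB_Y$, then some $j$-subset $T\subset Z\setminus Y$ is \emph{critical}. By this we mean that $F|_{Y\cup T}\neq\Phi_{Y\cup T}$, and every $R$ at which they differ contains $T$. To count critical sets, choose $T$ uniformly and let $U=Y\cup T$. Given $Z$, $F$ and $U$, the set $T$ is a uniform $j$-subset of $U$, and a given small $R$ has at most $\binom kj$ such subsets. By \eqref{eq:plurality}, the expected number of critical sets is at most
\[
\binom{m-a}j\cdot2\eps\binom kj\Big/\binom{a+j}j\lesssim\eps .
\]
This completes the induction. Taking $j=k$ gives
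\begin{equation}\label{eq:anchor}
\Pr\big[F(T)\ne b_Y(T)\text{ for some small }T\subset Z\setminus Y\big]\lesssim\eps .
\end{equation}

\emph{Step 2: comparing anchors.} Let $\cB(Y,Y')$ be the family of small $T$ that avoid $Y$ and $Y'$ and have $b_Y(T)\ne b_{Y'}(T)$. Take $Y,Y'$ to be disjoint uniform $a$-subsets of $Z$. If the rest of $Z$ contains a member of $\cB(Y,Y')$, then the event in \eqref{eq:anchor} occurs for $Y$ or for $Y'$. By Lemma~\ref{lem:cost}, applied conditionally on $Y$ and $Y'$,
\begin{equation}\label{eq:twoanchors}
\E\cost\cB(Y,Y')\lesssim\eps .
\end{equation}

\emph{Step 3: an independent anchor.} Let $Y^*$ be an anchor independent of $(Z,F)$. Let $\cE^*$ be the event that $F(T)\ne b_{Y^*}(T)$ for some small $T\subset Z$ avoiding $Y^*$. Choose a uniform $a$-subset $Y\subset Z$, and then a mixed $a$-frame $Y'$ among the vertices outside $V(Y)\cup V(Y^*)$. By invariance, both $(Y,Y')$ and $(Y',Y^*)$ have the law of the pair in Step~2. Given all three anchors, $Z\setminus Y$ is a mixed frame outside $V(Y)$. By \eqref{eq:twoanchors} and Lemma~\ref{lem:cost}, it contains a member of $\cB(Y,Y')\cup\cB(Y',Y^*)$ with probability $O(\eps)$.

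Now condition on $(Z,F,Y^*)$, suppose that $\cE^*$ holds, and fix a witness $T$. With probability $\gtrsim1$, it avoids $Y$ and $Y'$. In that case either $F(T)\ne b_Y(T)$ or $T\in\cB(Y,Y')\cup\cB(Y',Y^*)$. With \eqref{eq:anchor}, this gives $\Pr[\cE^*]\lesssim\eps$.

Finally, take $2k^2+1$ anchors that avoid one another, independently of $(Z,F)$. A small frame $T$ has at most $2k^2$ vertices, so it avoids one of them. Let $b(T)=b_{Y^*}(T)$ for the first such anchor $Y^*$. By Step~3 and a union bound, some choice of the anchors gives the conclusion.
\end{proof}

Suppose that we are given a homomorphism $b_T\colon M_d(T)\to G$ for every small frame $T$. We call $T$ \emph{incoherent} if $b_T$ fails to extend $b_{T'}$ for some small $T'\prec T$.

\begin{prop}\label{prop:table}
Let $\alpha n\le m\le n/k^4$ with $n$ large, and let $\beta_d(f;k^2,km)\le\eps$. There are homomorphisms $b_T\colon M_d(T)\to G$, indexed by the small frames, with the following properties.
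\begin{enumerate}
\item If $\ell\le k^2$ and $X$ is an $(\ell,m)$-slice with frame $Z$, then with probability $1-O(\eps)$ the symbol $\sigma_X$ extends $b_T$ for all small $T\prec Z$.
\item The family of incoherent frames has cost $O(\eps)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:monotone}, every random slice in this proof has expected distance at most $\eps$ from degree $d$. Let $X^\circ$ be an invariant slice whose frame $Z^\circ$ is a mixed $km$-frame. For small $T\subset Z^\circ$ put $F(T)=\sigma_{X^\circ}|_{M_d(T)}$. We check the hypothesis of Proposition~\ref{prop:agree}.

Let $Y$ be a mixed $a$-frame with $a\le km/2$. Add $m'=\lfloor km/2\rfloor$ random blocks of size $2$ to $Y$, and form an invariant slice with the resulting frame. Let $X(Y,\rho)$ and $X(Y,\rho')$ be two independent random subslices. By Lemma~\ref{lem:nest},
\[
\Pr[\sigma_{X(Y,\rho)}\neq\sigma_{X(Y,\rho')}]\lesssim\eps .
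\]
Given $Y$, the matchings $\rho,\rho'$ are independent points of a $(2,m')$-slice on the vertices outside $V(Y)$. By Lemma~\ref{lem:gap}, the same bound holds when $\rho$ and $\rho'$ are independent and uniform.

Now sample two copies of $X^\circ$ independently, conditioned on $Y\subset Z^\circ$, and take a random subslice with frame $Y$ in each. These subslices have independent uniform $\rho$ and $\rho'$. By Lemma~\ref{lem:nest} again, the symbols of the two copies agree on $M_d(Y)$ with probability $1-O(\eps)$. Proposition~\ref{prop:agree} therefore provides homomorphisms $b_T$ such that, with probability $1-O(\eps)$, we have $F(T)=b_T$ for all small $T\subset Z^\circ$.

Let $X$ be a $(k^2,m)$-slice with frame $Z$. We may construct $Z^\circ$ by choosing an independent mixed $k$-frame inside each block of $Z$, and take $X^\circ$ to be a random subslice of $X$. Suppose that $\sigma_X$ fails to extend $b_T$ for some small $T\prec Z$. Given $X$, this $T$ is a subset of $Z^\circ$ with probability $\gtrsim1$. When it is, either $F(T)\ne b_T$ or $h_{X^\circ}\ne h_X|_{X^\circ}$. This proves (1) for $\ell=k^2$, and Lemma~\ref{lem:nest} gives it for smaller $\ell$.

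If $Z^\circ$ contains an incoherent frame, then the conclusion of (1) fails for $X$. So (2) follows from Lemma~\ref{lem:cost} and \eqref{eq:weight}.
\end{proof}

\section{Gluing symbols}\label{sec:gluing}

We want a single polynomial whose symbol extends most of the $b_T$. Proposition~\ref{prop:table}(2) allows a fraction of about $\eps/n$ of all blocks to be bad. So, when we examine a frame $Z$, we can afford to consult about $n$ blocks, but not the $n^2$ blocks that mix vertices from two blocks of $Z$. The two lemmas in this section avoid such mixing by routing everything through a bounded set of auxiliary vertices.

A \emph{complex} is a nonempty family $\cK$ of sets of vertices that is closed under taking subsets. A vertex $o$ is a \emph{cone point} of $\cK$ if $W\cup\{o\}\in\cK$ for all $W\in\cK$. A \emph{$\cK$-frame} is a frame whose blocks belong to $\cK$.

\begin{lemma}\label{lem:move}
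Let $W$ be a set of vertices, and let $\cK$ be a complex with at least $2|W|+2d$ cone points on each side.
\begin{enumerate}
\item If $\phi\in M_d(W)$ uses only edges in $\cK$, then $\phi$ is a sum of elements of groups $M_d(T)$ with $T$ a $\cK$-frame.
\item Let $b_T\colon M_d(T)\to G$ be homomorphisms, indexed by the $\cK$-frames, such that $b_T$ extends $b_{T'}$ whenever $T'\prec T$. Then some homomorphism $\Theta\colon M_d(W)\to G$ extends $b_T$ for every $\cK$-frame $T$ with $V(T)\subset W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We induct on $d$. For $d=0$, use the empty frame. Let $d\ge1$ and $W=\{u_1,\dots,u_s\}$, where we may assume $s\geq1$. Choose distinct cone points $u_j',u_j''\notin W$, with $u_j'$ on the same side as $u_j$ and $u_j''$ on the other side. Together they form a block $O\in\cK$.

We move the vertices of $W$ into $O$ one at a time. A superscript $j$ will mean that $u_1,\dots,u_j$ have been renamed $u_1',\dots,u_j'$. This operation preserves membership in $\cK$. For $v\in W^{j-1}$ on the side opposite to $u_j$, let
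\[
Q_{j,v}=\{u_j,u_j',v,u_j''\},\qquad t_{j,v}=x_{u_jv}-x_{u_j'v}-x_{u_ju_j''}+x_{u_j'u_j''}\in M_1(Q_{j,v}).
\]
For $\phi\in M_d(W)$, let $\phi[j,v]=(\phi^{j-1})_{u_jv}\in M_{d-1}(W^{j-1}\setminus Q_{j,v})$. Since $\sum_v\phi[j,v]=0$,
\begin{equation}\label{eq:move}
\phi^{j-1}-\phi^j=\sum_v(x_{u_jv}-x_{u_j'v})\,\phi[j,v]=\sum_vt_{j,v}\,\phi[j,v].
\end{equation}
Let $\cK_{j,v}$ consist of the members of $\cK$ disjoint from $Q_{j,v}$. It loses at most two cone points on each side, so the inductive hypothesis applies to it and to $W^{j-1}\setminus Q_{j,v}$.

For (1), suppose that $\phi[j,v]\ne0$. Then $\{u_j,v\}\in\cK$, so $Q_{j,v}\in\cK$. By induction, $\phi[j,v]$ is a sum of elements of groups $M_{d-1}(T)$ with $T$ a $\cK_{j,v}$-frame. Multiplication by $t_{j,v}$ sends such a group into $M_d(T\cup\{Q_{j,v}\})$. Since $\phi^s\in M_d(\{O\})$, summing \eqref{eq:move} over $j$ proves (1).

For (2), suppose that $Q_{j,v}\in\cK$. The maps $\psi\mapsto b_{T\cup\{Q_{j,v}\}}(t_{j,v}\psi)$, indexed by the $\cK_{j,v}$-frames $T$, satisfy the hypothesis in degree $d-1$. Let $\Theta_{j,v}$ be the homomorphism on $M_{d-1}(W^{j-1}\setminus Q_{j,v})$ given by induction. If $Q_{j,v}\notin\cK$, let $\Theta_{j,v}=0$. Define the homomorphism
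\[
\Theta(\phi)=b_{\{O\}}(\phi^s)+\sum_{j,v}\Theta_{j,v}(\phi[j,v]).
\]
Let $T$ be a $\cK$-frame with $V(T)\subset W$, and let $\phi\in M_d(T)$. Since $T^s\prec\{O\}$, it suffices to show that
\begin{equation}\label{eq:step}
b_{T^{j-1}}(\phi^{j-1})-b_{T^j}(\phi^j)=\sum_v\Theta_{j,v}(\phi[j,v])
\end{equation}
for each $j$. If $u_j\notin V(T)$, both sides vanish. Otherwise let $B\in T^{j-1}$ be the block containing $u_j$. Only $v\in B$ contribute. For these, $\phi[j,v]\in M_{d-1}(T_v)$, where $T_v$ is $T^{j-1}$ with $u_j$ and $v$ deleted from $B$, and with $B$ discarded if it becomes empty. Let $T^+$ be the $\cK$-frame obtained from $T^{j-1}$ by adding $u_j'$ and $u_j''$ to $B$. Then $T^{j-1}$, $T^j$ and $T_v\cup\{Q_{j,v}\}$ are all $\prec T^+$. Applying $b_{T^+}$ to \eqref{eq:move} gives \eqref{eq:step}.
\end{proof}

To turn a functional on designs into coefficients, we need a projection of $L_d$ onto $M_d$ with a similar locality property.

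\begin{lemma}\label{lem:project}
Let $d\ge1$ and let $O$ be a block of size $4d^2$. There is a homomorphism $D\colon L_d\to M_d$ which is the identity on $M_d$, and such that every edge used by $Dx_A$ lies in $e\cup O$ for some $e\in A$.
\end{lemma}

\begin{proof}
Call a map \emph{local} if the image of each monomial has the stated property. Sums and compositions of local maps are local. Choose $\emptyset=O_0\subset O_1\subset\dots\subset O_{2d}=O$, where $O_j$ has $2dj$ vertices on each side. Let $L^j$ be spanned by the $x_A\in L_d$ for which $A$ has at most $2d-j$ vertices outside $O_j$. Thus $L^0=L_d$, and we set $L^{2d+1}=0$. It suffices to construct local homomorphisms $\Lambda_j\colon L^j\to M_d$ and $R_j\colon L^j\to L^{j+1}$ such that
\begin{equation}\label{eq:split}
\phi=\Lambda_j\phi+R_j\phi\qquad\text{for }\phi\in M_d\cap L^j.
\end{equation}
Indeed, $R_j$ then sends designs to designs, and $D=\sum_{j=0}^{2d}\Lambda_jR_{j-1}\cdots R_0$ is as required.

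Fix $j$. The \emph{type} $\tau$ of a matching $A$ consists of the set $U=V(A)\setminus O_j$ together with the set of edges of $A$ disjoint from $O_j$. Let $L_\tau$ be spanned by the monomials of type $\tau$. If $|U|<2d-j$, let $\Lambda_j=0$ and $R_j=\mathrm{id}$ on $L_\tau$. If $|U|=2d-j$, let
\[
K_\tau=\Big\{\psi\in L_\tau:\sum_{o\in O_j}\psi_{wo}=0\text{ for every vertex }w\Big\}.
\]
This is a direct summand of $L_\tau$. Fix a projection $p_\tau\colon L_\tau\to K_\tau$. It is local because it preserves the type.

For $u\in U$, choose distinct vertices $u'\in O_{j+1}\setminus(O_j\cup U)$, with $u'$ on the same side as $u$. When $j=2d$ there is nothing to choose. For $J\subset U$, let a superscript $J$ denote renaming every $u\in J$ as $u'$. For $\psi\in K_\tau$, put
\[
\widehat\psi=\sum_{J\subset U}(-1)^{|J|}\psi^J .
\]
Then $\psi-\widehat\psi\in L^{j+1}$. We claim that $\widehat\psi\in M_d$. Given a vertex $w$, let $\bar w=u$ if $w=u'$ for some $u\in U$, and $\bar w=w$ otherwise. Then $\partial_w(\psi^J)$ equals $(\partial_{\bar w}\psi)^J$ if the renaming sends $\bar w$ to $w$, and is $0$ if not. Which case occurs depends only on whether $\bar w\in J$. Since $\psi\in K_\tau$,
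\[
\partial_{\bar w}\psi=\sum_{u\in U\setminus\{\bar w\}}\psi_{\bar wu}.
\]
The link $\psi_{\bar wu}$ does not use $u$, so its contributions for $J$ and $J\triangle\{u\}$ cancel. This proves the claim.

On $L_\tau$, define $\Lambda_j\psi=\widehat{p_\tau\psi}$ and $R_j\psi=p_\tau\psi-\Lambda_j\psi$. These maps are local. To prove \eqref{eq:split}, we must show that the component $\phi_\tau\in L_\tau$ of any $\phi\in M_d\cap L^j$ lies in $K_\tau$. Let $A'$ be a matching of size $d-1$ and let $w\notin V(A')$. All matchings $A'\cup\{wo\}$ with $o\in O_j$ have the same type. If there are none, or this type is not $\tau$, then $x_{A'}$ does not occur in $\sum_{o\in O_j}(\phi_\tau)_{wo}$. If the type is $\tau$, then every matching $A'\cup\{wv\}$ with $v\notin O_j$ has $2d-j+1$ vertices outside $O_j$, so it does not occur in $\phi$. The coefficient of $x_{A'}$ is then the same as in $\partial_w\phi$, namely $0$.
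\end{proof}

\section{The low-degree test on the symmetric group}\label{sec:proof}

We now prove Theorem~\ref{thm:slicing}. The plan is to build a polynomial $h$ that has the symbol $\sigma_X$ on most slices $X$. Then $f-h$ is close to degree $d-1$ on most slices, and induction applies. Afterwards we deduce Theorem~\ref{thm:main}, using an estimate from Section~\ref{sec:product}.

\begin{proof}[Proof of Theorem~\ref{thm:slicing}]
By \eqref{eq:monotone}, it is enough to treat one block size $k_d$ for each $d$. For $d=0$, take $k_0=2$. In the notation of Lemma~\ref{lem:gap},
\[
\delta_0(f)\le\Pr[f(\pi)\ne f(\pi'')]\le\frac2\alpha\Pr[f(\pi)\neq f(\pi')]\le\frac4\alpha\,\beta_0(f;2,m).
\]

Let $d\ge1$ and $\ell=k_{d-1}$. Set
\[
s_0=4d^2,\quad s_1=4(d+s_0)+2d,\quad s_2=4(d\ell+s_1)+2d,\quad k=d\ell+s_2,\quad k_d=k^2 .
\]
Small frames are defined using this $k$. Suppose that $\alpha n\le m_0\le n/k^2$, and let $\eps=\beta_d(f;k^2,m_0)$. We must show that $\delta_d(f)\lesssim\eps$. Put $m=\lfloor m_0/k^2\rfloor$. Then $m\approx n$, $m\le n/k^4$ and $km\le m_0$, so Proposition~\ref{prop:table} provides homomorphisms $b_T$.

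\emph{The polynomial.} Choose uniformly random nested blocks $O_0\subset O_1\subset O_2$ of sizes $s_0,s_1,s_2$. Let $D$ be the projection given by Lemma~\ref{lem:project} for $O_0$. For a matching $A$ of size $d$, let $\cK_A$ be the complex of all subsets of the sets $e\cup O_1$ with $e\in A$. The design $Dx_A$ lies in $M_d(V(A)\cup O_0)$ and uses only edges in $\cK_A$. By Lemma~\ref{lem:move}(1), we can fix a decomposition
\[
Dx_A=\sum_i\phi_{A,i},\qquad\phi_{A,i}\in M_d(T_{A,i}),
\]
where the $T_{A,i}$ are $\cK_A$-frames. They have at most $d+s_1$ rows, so they are small. Define
\[
c_A=\sum_ib_{T_{A,i}}(\phi_{A,i}),\qquad h=\sum_{|A|=d}c_Ax_A .
\]

\emph{The exceptional event.} Let $X$ be an $(\ell,m)$-slice with frame $Z$, independent of the blocks $O_i$. For $\emptyset\ne T\subset Z$, let $\cK_T$ be the complex of all subsets of the sets $B\cup O_2$ with $B\in T$. The complex $\cK_Z$ is invariant and has $O(n)$ members. The orbit of a small frame $R$ under permutations of rows and columns has $\approx n^{|V(R)|}$ elements, and $O(n^{|R|})$ of these are $\cK_Z$-frames. Hence
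\[
\Pr[R\text{ is a }\cK_Z\text{-frame}]\lesssim\wt(R).
\]
Sum this over an optimal cover of the incoherent frames, and apply both parts of Proposition~\ref{prop:table}. With probability $1-O(\eps)$, no small $\cK_Z$-frame is incoherent, and $\sigma_X$ extends $b_T$ for all small $T\subset Z$. Assume that both statements hold.

\emph{Comparing symbols.} Let $T\subset Z$ have $d$ blocks. Every $\cK_T$-frame has at most $d\ell+s_2=k$ rows, so it is small, and it is not incoherent. Thus Lemma~\ref{lem:move}(2) applies to $\cK_T$ and $W=V(T)\cup O_1$. Let $\Theta\colon M_d(W)\to G$ be the resulting homomorphism. If the edges of $A$ lie in blocks of $T$, then each $T_{A,i}$ is a $\cK_T$-frame with vertices in $W$, so $c_A=\Theta(Dx_A)$. For $\phi\in M_d(T)$ we therefore have
\[
\sigma(h|_X)(\phi)=\sum_A\phi(A)c_A=\Theta(D\phi)=\Theta(\phi)=b_T(\phi)=\sigma_X(\phi).
\]
By \eqref{eq:tensor}, these groups $M_d(T)$ span $M_d(Z)$. Lemma~\ref{lem:symbol}(2) now gives $h_X-h|_X\in P_{d-1}(X)$, and so $\delta_{d-1}(f-h,X)\le\delta_d(f,X)$.

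Taking expectations, and including the exceptional event, we obtain
\[
\E_{O_0,O_1,O_2}\,\beta_{d-1}(f-h;\ell,m)\le\beta_d(f;\ell,m)+O(\eps)\lesssim\eps .
\]
Fix blocks $O_i$ for which $\beta_{d-1}(f-h;\ell,m)\lesssim\eps$. By the inductive hypothesis,
\[
\delta_d(f)\le\delta_{d-1}(f-h)\lesssim\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\pi\iota(g)\tau=(\pi\tau)(\tau^{-1}\iota(g)\tau)$, we may omit $\tau$ from \eqref{eq:test} and instead choose the cells uniformly at random.

Let $A$ be a matching with $|A|\le d$. For some $c\le d+1$, fewer than $r_c$ rows of $A$ lie in cells with label $c$. So two of the first $r_c+1$ positions are not occupied by a row of $A$ in any such cell. If $t\in H_r$ transposes these two positions, then $x_A(\pi\iota(gt))=x_A(\pi\iota(g))$ for all $g$. Thus functions in $P_d(S_n)$ always pass the test. Every query is uniformly distributed, so $\Rej_r(f)\le|H_r|\,\delta_d(f)$. This is the first inequality.

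For the second, let $k\ge\max\{k_d,(d+1)(d+2)\}$ be a multiple of $d+2$, and let $m=\lfloor n/k\rfloor$. For a slice $X$ with blocks of size $k$, define $\Rej_r(f,X)$ by running the test inside $X$. That is, choose $\pi$ uniformly in $X$, partition the rows of each block uniformly at random into ordered cells, label the cells as before, and reject if $\sum_g\sgn(g)f(\pi\iota(g))\ne0$.

If $X$ is a $(k,m)$-slice, this is the original test conditioned on fewer than $k$ specified cells having labels greater than $d+1$. Hence $\E\Rej_r(f,X)\le2^k\Rej_r(f)$. Theorem~\ref{thm:slicing} and Proposition~\ref{prop:product} below give
\[
\delta_d(f)\lesssim\E\,\delta_d(f,X)\lesssim\sum_r\E\Rej_r(f,X)\lesssim\Rej(f).
\]
When $G$ is torsion-free, only the term $r=\one$ is needed.
\end{proof}

\section{Testing on a slice}\label{sec:product}

It remains to analyze the test on a single slice.

\begin{prop}\label{prop:product}
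Let $k\ge(d+1)(d+2)$ be a multiple of $d+2$, and let $X$ be a slice with any number of blocks, all of size $k$. For every $f\colon X\to G$,
\[
\delta_d(f,X)\lesssim\sum_r\Rej_r(f,X).
\]
If $G$ is torsion-free, then $\delta_d(f,X)\lesssim\Rej_{\one}(f,X)$.
\end{prop}

Identify $X$ with $\Sigma^m$, where $\Sigma=S_k$, and write $\delta(f,h)=\Pr[f\ne h]$. Let $\cJ_j$ be the group of sums of functions that each depend on at most $j$ coordinates, with $\cJ_{-1}=\{0\}$. The testability of $\cJ_d$ is a theorem of Amireddy, Srinivasan and Sudan \cite{ASS}. We need it for our particular test, so we include a proof. Its first step is the hypercontractivity argument of \cite{BSS,ASS}.

The test makes independent choices in different blocks, and every outcome in one block has probability at least some $p=p(d,k)>0$. If $h\in\cJ_d$, then any signed sum of the queried values of $h$ is a sum of functions of the choices in at most $d$ blocks. By Lemma~\ref{lem:distance},
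\begin{equation}\label{eq:dichotomy}
\text{such a sum is identically zero, or is nonzero with probability at least }p^d.
\end{equation}

Let $t_c$ be the involution that swaps the first two points of every cell with label $c$, and let $t_I=\prod_{c\in I}t_c$. For $0\le j\le d+1$, define
\[
\Delta_jf=\sum_{I\subset[j]}(-1)^{|I|}f(\pi t_I),\qquad q_j(f)=\Pr[\Delta_jf\ne0].
\]
Thus $q_0(f)=\delta(f,0)$ and $q_{d+1}(f)=\Rej_{\one}(f,X)$. We first record how $q_j$ behaves under differences and restrictions.

\begin{lemma}\label{lem:restrict}
Let $1\le j\le d+1$, $m\geq1$ and $f\colon\Sigma^m\to G$.
\begin{enumerate}
\item For all $a,a'\in\Sigma$, we have $q_{j-1}\big(f(\cdot,a)-f(\cdot,a')\big)\lesssim q_j(f)$.
\item There are $a_1,\dots,a_m\in\Sigma$ such that the functions $f_i=f(\cdot,a_{i+1},\dots,a_m)$ on $\Sigma^i$ satisfy $q_j(f_i)\le2^jq_j(f)$ for $0\le i\le m$.
\end{enumerate}
\end{lemma}

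\begin{proof}
(1) Since $q_{j-1}$ is subadditive, we may assume that $a'=at$ for a transposition $t$. Consider two runs of the test that make the same choices in the first $m-1$ blocks. In the last block, the first run has $\pi_m=a$ and all labels greater than $d+1$. The second has $\pi_m=a'$, one cell with label $j$ whose first two points are swapped by $t$, and all other labels greater than $d+1$. Their queries with $j\in I$ coincide, so the two values of $\Delta_jf$ differ by $\Delta_{j-1}(f(\cdot,a)-f(\cdot,a'))$. Each value is nonzero with probability at most $q_j(f)/p$.

(2) Choose $a_m,a_{m-1},\dots$ in turn so that
\[
\Pr[\Delta_jf\ne0\mid\pi_{i+1}=a_{i+1},\dots,\pi_m=a_m]\le q_j(f)
\]
for every $i$. Fix $i$, and condition on these values of $\pi$. Given the cells and their labels modulo $d+1$, the $t_c$ are independent, and $t_c$ is uniform in the group $\Gamma_c$ generated by the swaps in the cells with label $c$ or $c+d+1$. Independently, let $s_c$ be uniform in the subgroup of $\Gamma_c$ that acts on the first $i$ blocks. Then $\Delta_jf_i$ is distributed as $\langle f,\pi\prod_{c\le j}(1-s_c)\rangle$. Substitute
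\[
1-s_c=(1-t_c)-s_c(1-s_ct_c)
\]
and expand. This gives $2^j$ terms $\pm\langle f,\pi s_I\prod_{c\le j}(1-t_c')\rangle$, where $t_c'$ is $s_ct_c$ for $c\in I$ and $t_c$ otherwise. In each term, $(\pi s_I,t_1',\dots,t_j')$ has the same law as $(\pi,t_1,\dots,t_j)$. So each term is nonzero with probability at most $q_j(f)$.
\end{proof}

\begin{lemma}\label{lem:junta}
For $0\le j\le d+1$, $m\geq0$ and $f\colon\Sigma^m\to G$, there is an $h\in\cJ_{j-1}$ with $\delta(f,h)\lesssim q_j(f)$.
\end{lemma}

\begin{proof}
We induct on $j$. The case $j=0$ is trivial, so let $j\ge1$. We first show that there is an $\eta=\eta(d,k)>0$ such that, for all $m$, all $f$ and all $h\in\cJ_{j-1}$,
\begin{equation}\label{eq:improve}
\delta(f,h)\le\eta\ \text{ and }\ q_j(f)\le\eta\quad\Longrightarrow\quad\delta(f,h)\le2q_j(f).
\end{equation}
The hypotheses give $q_j(h)\le(2^j+1)\eta$. If $\eta$ is small, then $\Delta_jh\equiv0$ by \eqref{eq:dichotomy}. Let $\Omega=\{f\ne h\}$ and $\delta=\delta(f,h)$. For $I\ne\emptyset$, the pair $(\pi,\pi t_I)$ is a step of the $m$th tensor power of a symmetric Markov chain on $\Sigma$. This chain is irreducible and aperiodic, so its nontrivial eigenvalues have modulus at most some $\lambda=\lambda(d,k)<1$. Let $T_\lambda$ be the usual noise operator on $\Sigma^m$. By hypercontractivity on finite product spaces (\cite{AG}, \cite[Chapter~10]{OD}), there is a $\kappa=\kappa(d,k)>0$ with
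\[
\Pr[\pi\in\Omega,\ \pi t_I\in\Omega]\le\E[1_\Omega\,T_\lambda1_\Omega]\le\delta^{1+\kappa}.
\]
If $\pi$ is the only query in $\Omega$, then $\Delta_jf\ne0$. So $q_j(f)\ge\delta-2^j\delta^{1+\kappa}\ge\delta/2$ when $\eta$ is small. This proves \eqref{eq:improve}.

Let $\eps=2^jq_j(f)$. We may assume that $\eps$ is small in terms of $d$ and $k$, since otherwise $h=0$ will do. Take $f_0,\dots,f_m=f$ from Lemma~\ref{lem:restrict}(2). We construct $h_i\in\cJ_{j-1}$ with $\delta(f_i,h_i)\le2\eps$, starting from the constant $h_0=f_0$.

Suppose that $h_{i-1}$ has been constructed. By Lemma~\ref{lem:restrict}(1) and the case $j-1$, for each $a\in\Sigma$ the function $f_i(\cdot,a)-f_{i-1}$ is within $O(\eps)$ of some $g_a\in\cJ_{j-2}$. The function $h_i(y,a)=h_{i-1}(y)+g_a(y)$ lies in $\cJ_{j-1}$, and $\delta(f_i,h_i)\le2\eps+O(\eps)\le\eta$. Then \eqref{eq:improve} improves this to $\delta(f_i,h_i)\le2\eps$. Take $h=h_m$.
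\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:product}]
We may assume that $\eps=\sum_r\Rej_r(f,X)$ is small. By Lemma~\ref{lem:junta}, there is an $h\in\cJ_d$ with $\delta(f,h)\lesssim\Rej_{\one}(f,X)$. For every shape $r$ we have $\Rej_r(h,X)\lesssim\eps$, so $\Rej_r(h,X)=0$ by \eqref{eq:dichotomy}.

Let $H$ be a Young subgroup of rank $d+1$ acting on the rows, with each nontrivial orbit inside a block. It has at most $d+1$ nontrivial orbits, each with at most $d+2$ points, and every block holds at least $d+1$ cells. So with positive probability these orbits are initial segments of cells with labels $1,2,\dots$, while all other labels exceed $d+1$. Using the corresponding shape, we obtain
\begin{equation}\label{eq:young}
\sum_{g\in H}\sgn(g)h(\pi g)=0\qquad\text{for all }\pi\in X.
\end{equation}
By Theorem~\ref{thm:BDM}(2) and Lemma~\ref{lem:symbol}(1), $h\in P_d(X)$. This proves the first claim.

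Now let $G$ be torsion-free, and assume only that $\Rej_{\one}(f,X)$ is small. The same argument gives \eqref{eq:young} when $H$ is generated by $d+1$ disjoint transpositions. For $j\le d+1$, let $I_j'(B)\subset I_j(B)$ be the two-sided ideal of $\Z S_k$ generated by the signed sum over a Young subgroup of type $(2^j,1^{k-2j})$. Then $h$ annihilates $\bigotimes_BI_{r_B}'(B)$ whenever $\sum r_B=d+1$.

By Young's rule, the signed sum over a Young subgroup of type $\lambda$ acts nontrivially on the irreducible rational representation indexed by $\nu$ exactly when the transpose of $\nu$ dominates $\lambda$. Every partition of $k$ with $k-j$ parts dominates $(2^j,1^{k-2j})$. By Theorem~\ref{thm:BDM}(2), $I_j'(B)$ and $I_j(B)$ therefore span the same ideal of $\mathbb{Q}S_k$, so $I_j'(B)$ has finite index in $I_j(B)$. As $G$ is torsion-free, $h$ annihilates $\bigotimes_BI_{r_B}(B)$ as well, and again $h\in P_d(X)$.
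\end{proof}

\end{document}
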